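\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\abs}[1]{\left\vert #1\right\vert}
\newcommand{\nr}[1]{\left\Vert #1\right\Vert}
\newcommand{\innp}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\Op}{Op}
\newcommand{\stepp}{\smallskip\noindent$\bullet$\quad}

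\begin{document}

\title[Local decay for the damped wave equation]{A short proof of local decay for the damped wave equation in the energy space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short time-dependent proof of Royer's $O(t^{-d+\varepsilon})$ local energy decay for the wave equation on $\R^d$ with a long range metric and a short range damping, under the geometric control condition. The argument uses neither Mourre theory nor the limiting absorption principle. A time average splits the solution into two parts. One is small by an elliptic estimate, the other by commutation with a scaling vector field truncated at a radius slightly smaller than $t$. The proof also lowers the required weight from $\delta>d+\frac12$ to $\delta\geq d$.
\end{abstract}

\maketitle

\section{Introduction and statements of the results}

Let $d\geq 3$. This paper is about the large time behavior of the solution of
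\begin{equation}\label{wave}
\begin{cases}
Lu:=\partial_t^2u+Pu+a(x)\partial_tu=0 & \text{on } \R_+\times\R^d,\\
(u,\partial_tu)|_{t=0}=(u_0,u_1) & \text{on } \R^d,
\end{cases}
\end{equation}
where $P$ is close to $-\Delta$ at infinity and $a\geq0$. The total energy is non-increasing, and the question is how fast the energy contained in a bounded region goes to $0$.

For compactly supported perturbations, this question goes back to Morawetz and to Lax, Morawetz and Phillips \cite{LMP63}; see \cite{AK02} for the damped case. Long range metrics without damping were studied in \cite{Bou11,BH12}, and the second of these papers reaches the rate $t^{-d+\varepsilon}$. Bouclet and Royer \cite{BR14} obtained this rate with a short range damping, at the cost of one derivative. Royer \cite{Roy18} then proved it in the weighted energy spaces, without loss. Our aim is a simpler proof of this last result.

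\medskip

We work with
\[
P=-w^{-1}\divg\big(wG\nabla\big).
\]
The matrix $G(x)$ is real, symmetric and positive definite, $w(x)>0$ and $a(x)\geq0$. These coefficients are smooth and, for some $\rho>0$ and all $\alpha\in\N^d$,
\begin{equation}\label{hyp-coeff}
\abs{\partial^\alpha(G-I_d)}+\abs{\partial^\alpha(w-1)}+\jx\abs{\partial^\alpha a}\leq C_\alpha\jx^{-\rho-\abs\alpha},
\qquad \jx=(1+\abs x^2)^{\frac12}.
\end{equation}
Decreasing $\rho$ if necessary, we assume that $\rho<1$. This covers both operators of \cite{Roy18}: the Laplacian in divergence form ($w=1$) and the Laplace--Beltrami operator of a long range metric $g$ ($G=g^{-1}$, $w=\sqrt{\det g}$).

We write $\nr\cdot$ for the norm of $L^2(\R^d)$ and $B(R)$ for the open ball of center $0$ and radius $R$. Let $\Dc=C_0^\infty(\R^d)^2$. For $U=(u,v)$ we set
\[
\nr U_{\Hc^\delta}=\nr{\jx^\delta(\nabla u,v)},\qquad
\nr U_{\Hc(R)}=\nr{(\nabla u,v)}_{L^2(B(R))},
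\]
and $\Hc^\delta$ is the completion of $\Dc$ for the first norm. The energy space $\Hc$ is $\Hc^0=\dot H^1\times L^2$, endowed with the equivalent Hilbert norm
\[
\nr U_\Hc^2=\int_{\R^d}\big(G\nabla u\cdot\nabla\bar u+\abs v^2\big)\,w\,dx .
\]
Let $\Ac(u,v)=(v,Pu-iav)$. Given a function $y(t,x)$, we put $y[t]=(y(t),i\partial_ty(t))$, so that
\begin{equation}\label{system}
(\partial_t+i\Ac)\,y[t]=(0,iLy(t)).
\end{equation}
The solution of \eqref{wave} is given by $u[t]=e^{-it\Ac}U_0$, where $U_0=(u_0,iu_1)$ and $e^{-it\Ac}$ is a semigroup of contractions on $\Hc$. If $U_0\in\Dc$, then $u$ is smooth and its support spreads with speed at most $c=\sup\abs G^{1/2}$. In particular $\Dc$ is preserved by the semigroup.

Let $\phi^t=(X(t),\Xi(t))$ be the Hamiltonian flow of $p(x,\xi)=G(x)\xi\cdot\xi$, and let $\Omega_b$ be the set of points of $p^{-1}(\{1\})$ for which $X(t)$ is bounded on $\R$. The geometric control condition is
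\begin{equation}\label{gcc}
\forall z\in\Omega_b,\ \exists t\in\R,\quad a\big(X(t,z)\big)>0 .
\end{equation}

\begin{theorem}[Local energy decay]\label{th-main}
Assume \eqref{gcc}. Let $\delta>0$ and $\gamma<\min(\delta,d)$. There exists $C\geq0$ such that for all $U_0\in\Hc^\delta$ and $t\geq0$,
\[
\nr{e^{-it\Ac}U_0}_{\Hc^{-\delta}}\leq C\langle t\rangle^{-\gamma}\nr{U_0}_{\Hc^\delta}.
\]
\end{theorem}

The case $\delta>d+\frac12$, $\gamma=d-\varepsilon$ is Theorem 1.1 of \cite{Roy18}.

The proof rests on three estimates. The first one is elliptic and expresses that slowly oscillating states have little local energy.

\begin{theorem}[Low frequency estimate]\label{th-low}
Let $s=n+\sigma<\frac d2$, with $n\in\N$ and $\sigma\in[0,1[$. There exists $C\geq0$ such that for all $U\in\Dc$,
\[
\nr U_{\Hc^{-s}}\leq C\nr{\Ac^nU}_\Hc^{1-\sigma}\nr{\Ac^{n+1}U}_\Hc^{\sigma}.
\]
\end{theorem}

The second one is a crude bound for the time that a wave spends in a large ball. We fix $\chi\in C_0^\infty(B(2),[0,1])$ equal to $1$ on $B(1)$ and set $\chi_R(x)=\chi(x/R)$. This function acts on a pair by multiplying both components.

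\begin{theorem}[Integrated estimate]\label{th-int}
Assume \eqref{gcc}. There exists $C\geq0$ such that for all $R\geq1$, $T>0$ and $U_0\in\Dc$,
\[
\int_0^T\nr{\chi_Re^{-it\Ac}U_0}_\Hc^2\,dt\leq C\big(R+TR^{-\rho}\big)\nr{U_0}_\Hc^2 .
\]
\end{theorem}

When $R$ is a power of $T$ with exponent in $]0,1[$, this gains a small power of $T$ over the trivial bound. The third estimate shows that the gain is repeated with each time derivative.

\begin{theorem}[Estimates for the time derivatives]\label{th-der}
Assume \eqref{gcc} and let $k\in\N$. There exists $C\geq0$ with the following property. Let $1\leq R\leq T$ and
\[
\theta=\max\big((R/T)^{\frac12},R^{-\frac\rho2}\big),\qquad \ell=\theta R .
\]
Then for all $U_0\in\Dc$ supported in $B(R)$,
\[
\nr{(\ell\Ac)^ke^{-iT\Ac}U_0}_{\Hc(R)}\leq C\theta^k\sum_{j=0}^k\nr{(\ell\Ac)^jU_0}_\Hc .
\]
\end{theorem}

To get Theorem \ref{th-main} at time $T$, we take $R$ and $\ell$ slightly smaller than $T$. The weights dispose of the region $\abs x\gtrsim\ell$. Frequencies larger than $\ell^{-1}$ are negligible by Theorem \ref{th-der}, since $k$ is arbitrary. For smaller frequencies, Theorem \ref{th-low} gives almost $\ell^{-d/2}$ on each side of the propagator. The two ranges are separated by a time average, so no functional calculus is needed for $\Ac$.

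\medskip

The proofs in \cite{BR14,Roy18} estimate the derivatives of $(P-iza-z^2)^{-1}$ up to the real axis, in three frequency regimes. They use a dissipative version of the multiple commutators method of \cite{JMP84}, with inserted factors and weights. The later works \cite{BB21} (without damping) and \cite{FR25} also go through low frequency resolvent estimates. They remove the $\varepsilon$ from the rate, which our method does not do, and we do not recover the resolvent estimates either.

No statement of these papers is used here. Besides the basic theory of \eqref{wave}, Rellich's compactness theorem and Poincar\'e's recurrence theorem, we rely on three classical facts.
\begin{enumerate}[(A)]
\item The Fourier multiplier $\Pi=\nabla\Delta^{-1}\divg$ is bounded on $L^2(\jx^{2r}dx;\C^d)$ when $\abs r<\frac d2$. Indeed its entries are products of Riesz transforms and $\jx^{2r}$ is an $A_2$ weight \cite[Chapter V]{Ste93}.
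\item If $f\in H^1(\R^d)$ and $Pf=\lambda f$ with $\lambda>0$, then $f=0$. See \cite{KT06}, which includes variable coefficients, and \cite[Section 1]{BB21} for its use with this class of operators.
\item Let $h_n\to0^+$, let $v_n$ and $h_n\nabla v_n$ be bounded in $L^2$, and assume that $\nr{(h_n^2P-1)v_n}=o(h_n)$. Then there is a finite measure $\mu\geq0$ on $\R^{2d}$, supported in $p^{-1}(\{1\})$ and invariant under $\phi^t$, such that along a subsequence
\[
\forall\zeta\in C_0^\infty(\R^d),\quad\int\zeta\abs{v_n}^2w\,dx\to\int\zeta(x)\,d\mu(x,\xi).
\]
This is the semiclassical measure of $(v_n)$; see \cite[Chapter 5]{Zwo12} or \cite[Appendix E]{DZ19}.
\end{enumerate}

Several of our ideas have a history. Gaining almost $\frac d2$ powers of the frequency on each side through Hardy or Sobolev inequalities is the mechanism of \cite{BH12,Bou11}. The proof of Theorem \ref{th-int} combines a Morawetz multiplier \cite{Mor68}, a contradiction argument in the manner of Lebeau \cite{Leb96}, and the passage from stationary to time-dependent estimates of Burq and Zworski \cite{BZ04}. Rodnianski and Tao \cite{RT07} similarly absorb the error in a multiplier identity by a compactness statement. Sharper integrated estimates can be found in \cite{BR14,MST20,Kof22}. The scaling field is used to turn integrated decay into pointwise decay in \cite{Tat13,MTT12}. It is truncated near an obstacle by Metcalfe and Sogge \cite{MS05}. Closest to our use, Bouclet and Burq \cite{BB21} truncate the generator of dilations at a radius depending on the frequency, within Mourre theory.

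What seems to be new is the truncation at a radius just below the time. The data and the region of observation then both lie where the field reduces to $t\partial_t$. One radius serves for all frequencies, and an arbitrarily small power gain per commutation is enough.

\medskip

Theorems \ref{th-low}, \ref{th-int} and \ref{th-der} are proved in Sections \ref{sec-low}, \ref{sec-int} and \ref{sec-der} respectively, and Theorem \ref{th-main} in Section \ref{sec-decay}. The constants implicit in $\lesssim$ never depend on $R$, $T$ or the functions being estimated.

\section{Low frequency estimates}\label{sec-low}

\subsection{The Hardy inequality}

\begin{lemma}\label{lem-hardy}
Let $s>1-\frac d2$. Then $\nr{\jx^{s-1}f}\lesssim\nr{\jx^s\nabla f}$ for $f\in C_0^\infty(\R^d)$. If $s\leq0$, this holds for all $f\in\dot H^1$.
\end{lemma}

\begin{proof}
We have $\divg(x\jx^{2s-2})\geq\min(d,d+2s-2)\jx^{2s-2}$. Multiplying by $\abs f^2$ and integrating by parts, we get $\nr{\jx^{s-1}f}^2\lesssim\nr{\jx^{s-1}f}\nr{\jx^s\nabla f}$. The last assertion follows by density.
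\end{proof}

Let $R\geq1$. For $\alpha\neq0$ the function $\partial^\alpha\chi_R$ is $O(R^{-\abs\alpha})$ and is supported in $\{R\leq\abs x\leq2R\}$. Hence the lemma gives, for $U=(u,v)\in\Dc$ and $\delta\geq0$,
\begin{equation}\label{cutoff}
\nr{(1-\chi_R)U}_\Hc\lesssim R^{-\delta}\nr U_{\Hc^\delta},\quad
\nr{\chi_RU}_\Hc\lesssim\nr U_\Hc,\quad
\nr{[P,\chi_R]u}\lesssim R^{-1}\nr{\nabla u}.
\end{equation}

\subsection{Weighted elliptic estimates}

\begin{proposition}\label{prop-ell}
Let $s\in\big[0,\frac d2-1\big[$. For $U=(u,v)\in\Dc$ we have
\begin{equation}\label{ell}
\nr U_{\Hc^{-s-1}}\lesssim\nr{\Ac U}_{\Hc^{-s}}
\end{equation}
and
\begin{equation}\label{ell2}
\nr{\nabla^2u}+\nr U_{\Hc^{-1}}\lesssim\nr{\Ac U}_\Hc .
\end{equation}
\end{proposition}

\begin{proof}
\stepp Lemma \ref{lem-hardy} gives $\nr{\jx^{-s-1}v}\lesssim\nr{\jx^{-s}\nabla v}$. Since $a\lesssim\jx^{-1}$, we deduce that
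\begin{equation}\label{ell-v}
\nr{\jx^{-s-1}v}+\nr{\jx^{-s}Pu}\lesssim\nr{\Ac U}_{\Hc^{-s}}.
\end{equation}
So \eqref{ell} will follow from $\nr{\jx^{-s-1}\nabla u}\lesssim\nr{\jx^{-s}Pu}$.

\stepp Recall that $\Pi$ is the orthogonal projection of $L^2(\R^d;\C^d)$ onto the closure of the gradients. Set $F=\Pi(wG\nabla u)\in H^1$. If $(e_j)$ is the canonical basis of $\R^d$, then $\partial_jF=-\Pi\big((wPu)e_j\big)$. By Lemma \ref{lem-hardy} and (A),
\begin{equation}\label{est-F}
\nr{\jx^{-s-1}F}\lesssim\nr{\jx^{-s}\nabla F}\lesssim\nr{\jx^{-s}Pu}.
\end{equation}

Let $K=\Pi(I_d-wG)$. By (A) and \eqref{hyp-coeff}, for $r\in\big[0,\frac d2\big[$ we have
\[
\nr{\jx^{-\max(r-\rho,0)}KE}\lesssim\nr{\jx^{-r}E}.
\]
Fix an integer $n$ with $n\rho\geq s+1$. Then $\nr{K^nF}$ and the norms $\nr{\jx^{-s-1}K^jF}$, $j<n$, are all controlled by $\nr{\jx^{-s-1}F}$. Since $F=(1-K)\nabla u$, we can write
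\[
\nabla u=\sum_{j=0}^{n-1}K^jF+E,\qquad\text{where } E=K^n\nabla u .
\]
The field $E$ is in the range of $\Pi$, so $\Pi(wGE)=(1-K)E=K^nF$. Therefore
\[
\nr E^2\lesssim\innp{wGE}E=\innp{K^nF}E\leq\nr{K^nF}\nr E .
\]
Thus $\nr{\jx^{-s-1}\nabla u}\lesssim\nr{\jx^{-s-1}F}$, and \eqref{ell} follows from \eqref{est-F}.

\stepp Two integrations by parts give
\[
\innp{wG\nabla\partial_ju}{\nabla\partial_ju}=-\innp{wPu}{\partial_j^2u}-\innp{\partial_j(wG)\nabla u}{\nabla\partial_ju}.
\]
Summing over $j$, we get $\nr{\nabla^2u}\lesssim\nr{Pu}+\nr{\jx^{-1}\nabla u}$. With \eqref{ell} and \eqref{ell-v} for $s=0$, this proves \eqref{ell2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-low}]
We apply \eqref{ell} $n$ times and then H\"older's inequality:
\[
\nr U_{\Hc^{-s}}\lesssim\nr{\Ac^nU}_{\Hc^{-\sigma}}\leq\nr{\Ac^nU}_{\Hc^0}^{1-\sigma}\nr{\Ac^nU}_{\Hc^{-1}}^\sigma .
\]
By \eqref{ell} again, $\nr{\Ac^nU}_{\Hc^{-1}}\lesssim\nr{\Ac^{n+1}U}_\Hc$.
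\end{proof}

\section{Integrated local energy estimate}\label{sec-int}

\subsection{A qualitative stationary estimate}

The next lemma is the only place where \eqref{gcc} enters. We need no information on how $C_\eta$ depends on $\eta$, and this allows us to treat all frequencies at once by compactness.

\begin{lemma}\label{lem-stat}
Assume \eqref{gcc} and let $\eta>0$. There exists $C_\eta\geq0$ such that for all $\tau\in\R$ and $f\in C_0^\infty(\R^d)$,
\[
\nr{\jx^{-\frac\rho2}(\nabla f,\tau f)}\leq\eta\nr{(\nabla f,\tau f)}+C_\eta\nr{(P-i\tau a-\tau^2)f}.
\]
\end{lemma}

\begin{proof}
\stepp If the statement fails, there are sequences $\tau_n$ and $f_n$ such that, with $v_n=\tau_nf_n$ and $g_n=(P-i\tau_na-\tau_n^2)f_n$,
\[
\nr{(\nabla f_n,v_n)}=1,\qquad\nr{g_n}\to0,\qquad\nr{\jx^{-\frac\rho2}(\nabla f_n,v_n)}\geq\eta .
\]
After complex conjugation and extraction we may assume that $0\leq\tau_n\to\tau\in[0,+\infty]$. Taking the imaginary part of $\int g_n\bar v_nw\,dx$ we see that $\nr{\sqrt a\,v_n}\to0$. Consequently
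\[
r_n:=(P-\tau_n^2)f_n=g_n+iav_n\to0\quad\text{in }L^2 .
\]
For a real $\zeta\in C_0^\infty(\R^d)$, we multiply this equation by $w\zeta^2\bar f_n$ and integrate, which gives
\[
\nr{\zeta\nabla f_n}^2\leq C_\zeta\big(\nr{\zeta v_n}^2+\nr{\zeta f_n}\big).
\]
It is therefore enough to prove that $f_n$ and $v_n$ go to $0$ in $L^2_\loc$ along a subsequence. Indeed $\nabla f_n$ will then do the same, and since $\jx^{-\rho/2}$ vanishes at infinity this contradicts the lower bound by $\eta$.

\stepp Suppose that $\tau<+\infty$. Along a subsequence, $f_n$ converges to some $f$ weakly in $\dot H^1$ and strongly in $L^2_\loc$. We have $Pf=\tau^2f$ and $\tau f\in L^2$. If $\tau>0$, then $f=0$ by (B). If $\tau=0$, then $\int wG\nabla f\cdot\nabla\bar f\,dx=0$ because $C_0^\infty$ is dense in $\dot H^1$, so again $f=0$. In both cases $f_n$ and $v_n=\tau_nf_n$ go to $0$ in $L^2_\loc$.

\stepp Suppose that $\tau=+\infty$ and set $h_n=\tau_n^{-1}$. Then $f_n=h_nv_n\to0$ in $L^2$. Moreover $h_n\nabla v_n=\nabla f_n$ is bounded and $(h_n^2P-1)v_n=h_nr_n$. Let $\mu$ be given by (C). We have to show that $\mu=0$.

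Since $\sqrt a\,v_n\to0$, the open set $O=\{(x,\xi):a(x)>0\}$ has measure $0$. By \eqref{gcc}, $\Omega_b$ is covered by the sets $\phi^{-t}(O)$, $t\in\mathbb Q$. The invariance of $\mu$ gives $\mu(\Omega_b)=0$.

On $p^{-1}(\{1\})$ the speed $\abs{X'}$ is bounded below, and $\abs{X''}\lesssim\langle X\rangle^{-1-\rho}$. So there exists $R_0$ such that $(\abs X^2)''\geq0$ whenever $\abs X\geq R_0$. If $X$ is unbounded for $t\geq0$, there is a time at which $\abs X>R_0$ and $(\abs X^2)'>0$, and from this time on $\abs X$ increases to infinity. The same holds for negative times. Hence a point of $p^{-1}(\{1\})\setminus\Omega_b$ fails to be recurrent in at least one direction of time. As $\mu$ is finite and invariant, such points form a null set by the Poincar\'e recurrence theorem. Thus $\mu=0$.
\end{proof}

\subsection{A Morawetz estimate}

We use a multiplier designed for the flat equation and count the whole perturbation as an error.

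\begin{lemma}\label{lem-mor}
For $R\geq1$, $T>0$ and a solution $u$ of \eqref{wave} with $U_0\in\Dc$, we have
\[
\int_0^T\nr{\chi_Ru[t]}_\Hc^2\,dt\lesssim R\nr{U_0}_\Hc^2+\int_0^T\nr{u[t]}_{\Hc^{-\rho/2}}^2\,dt .
\]
\end{lemma}

\begin{proof}
We may assume that $u$ is real. Set
\[
\omega=\langle x/R\rangle^{-1},\qquad b=\omega x,\qquad q=\tfrac{d-1}2\,\omega,\qquad Mu=b\cdot\nabla u+qu .
\]
We have $\omega\leq R\jx^{-1}$, so $\abs{\int w\,\partial_tu\,Mu\,dx}\lesssim R\nr{U_0}_\Hc^2$ for all $t\geq0$ by Lemma \ref{lem-hardy}. Using the equation and integrating by parts we find, with summation over repeated indices,
\begin{align*}
-\frac d{dt}\int w\,\partial_tu\,Mu
&=\int\big(\tfrac12\divg(wb)-wq\big)(\partial_tu)^2-\frac12\int\divg(wG\nabla q)\,u^2+\int wa\,\partial_tu\,Mu\\
&\quad+\int\big(wG_{jl}\partial_lb_k+qwG_{jk}-\tfrac12\divg(wG_{jk}b)\big)\partial_ju\,\partial_ku .
\end{align*}
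Uniformly in $R\geq1$ we have $\abs{\partial^\alpha\omega}\lesssim\jx^{-\abs\alpha}$. So replacing $(w,G,a)$ by $(1,I_d,0)$ on the right produces an error bounded by a constant times
\[
\int\jx^{-\rho}\big((\partial_tu)^2+\abs{\nabla u}^2+\jx^{-2}u^2\big)\lesssim\nr{u[t]}_{\Hc^{-\rho/2}}^2 .
\]
Here we used Lemma \ref{lem-hardy}, which applies since $\rho<1\leq d-2$. After this replacement the right-hand side is
\begin{equation}\label{flat}
\int\big(\tfrac12\divg b-q\big)\big((\partial_tu)^2-\abs{\nabla u}^2\big)+\partial_jb_k\,\partial_ju\,\partial_ku-\tfrac12(\Delta q)u^2 .
\end{equation}
From $\nabla\omega=-R^{-2}\omega^3x$ we get
\[
(\partial_jb_k)\geq\omega^3I_d,\qquad\tfrac12\divg b-q=\tfrac12\omega^3,\qquad-\Delta\omega=R^{-2}\big((d-3)\omega^3+3\omega^5\big).
\]
Hence \eqref{flat} is at least
\[
\int\tfrac12\omega^3\big((\partial_tu)^2+\abs{\nabla u}^2\big)+R^{-2}\omega^5u^2\gtrsim\nr{\chi_Ru[t]}_\Hc^2 .
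\]
We conclude by integrating over $[0,T]$.
\end{proof}

\subsection{Proof of the integrated estimate}

\begin{proof}[Proof of Theorem \ref{th-int}]
We may assume that $\nr{U_0}_\Hc=1$ and, by \eqref{cutoff}, that $T>2R$. Let
\[
I=\int_0^T\nr{u[t]}_{\Hc^{-\rho/2}}^2\,dt\qquad\text{and}\qquad J=\int_0^T\nr{\chi_Ru[t]}_\Hc^2\,dt .
\]
Choose $\kappa\in C_0^\infty(]0,T[,[0,1])$ equal to $1$ on $[R,T-R]$, with $\abs{\kappa'}\lesssim R^{-1}$ and $\abs{\kappa''}\lesssim R^{-2}$. Set $y=\kappa(t)\chi_R(x)u$. Then
\[
y[t]=\kappa\chi_Ru[t]+(0,i\kappa'\chi_Ru),\qquad
Ly=\kappa[P,\chi_R]u+\chi_R\big(2\kappa'\partial_tu+\kappa''u+a\kappa'u\big).
\]
By Lemma \ref{lem-hardy} we have $\nr{\chi_Ru}\lesssim R$ and $\nr{au}\lesssim1$. With \eqref{cutoff} this gives
\[
\int_\R\nr{y[t]}_\Hc^2\,dt\lesssim J+R\qquad\text{and}\qquad\int_\R\nr{Ly(t)}^2\,dt\lesssim TR^{-2}.
\]
Let $\eta\in\,]0,1]$. We apply Lemma \ref{lem-stat} to $f=\int e^{it\tau}y(t)\,dt$, take the square and integrate over $\tau\in\R$. By the Plancherel theorem,
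\[
\int_\R\nr{y[t]}_{\Hc^{-\rho/2}}^2\,dt\lesssim\eta^2(J+R)+C_\eta^2TR^{-2},
\]
with an implicit constant independent of $\eta$. Since $y=u$ on $[R,T-R]\times B(R)$, the left-hand side controls $I$ up to $O(R+TR^{-\rho})$. Then Lemma \ref{lem-mor} gives
\[
J\lesssim R+I\lesssim\eta^2J+R+(1+C_\eta^2)TR^{-\rho}.
\]
It remains to fix $\eta$ small enough to absorb the first term.
\end{proof}

\section{Commutators with a truncated scaling field}\label{sec-der}

In this section we assume \eqref{gcc}, and $R,T,\theta,\ell$ are as in Theorem \ref{th-der}. We consider
\[
S=t\partial_t+(1-\chi_R)\,x\cdot\nabla .
\]
This is $t\partial_t$ for $\abs x<R$, and the usual scaling field for $\abs x\geq2R$.

Let $m=\mathbf 1_{B(2R)}+R^{-\rho}$. We denote by $\Qc$ the space of operators, depending on $R$, of the form
\[
Q=\sum_{j,k=1}^dq_{jk}(x)\partial_j\partial_k+\sum_{j=1}^dq_j(x)\partial_j+q_0(x)\partial_t ,
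\]
whose coefficients are smooth and satisfy, for all $\alpha\in\N^d$ and uniformly in $R$,
\[
\abs{\partial^\alpha q_{jk}}+\jx\abs{\partial^\alpha q_j}+\jx\abs{\partial^\alpha q_0}\lesssim m(x)\jx^{-\abs\alpha}.
\]

\begin{lemma}\label{lem-comm}
For $k\geq1$ there exist $Q_{k,0},\dots,Q_{k,k-1}\in\Qc$ such that every smooth solution of $Lu=0$ satisfies $LS^ku=\sum_{j<k}Q_{k,j}S^ju$.
\end{lemma}

\begin{proof}
We have $\abs{\partial^\alpha((1-\chi_R)x)}\lesssim\jx^{1-\abs\alpha}$, so $[Q,S]\in\Qc$ for all $Q\in\Qc$. Let $L_0=\partial_t^2-\Delta$. Since $\jx^{-\rho}\leq m$, the operator $L-L_0$ belongs to $\Qc$. So does
\[
[L_0,S]-2L_0=[\Delta,\chi_R\,x\cdot\nabla],
\]
whose coefficients are supported in $B(2R)$. It follows that $LS=(S+2)L+Q_1$ for some $Q_1\in\Qc$. The result follows by induction on $k$, writing $SQ=QS-[Q,S]$ at each step.
\end{proof}

For $y$ smooth and compactly supported in $[0,T]\times\R^d$ we set
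\[
N(y)=\nr{y[0]}_\Hc+\int_0^T\nr{Ly(t)}\,dt .
\]
By \eqref{system} and the Duhamel formula,
\begin{equation}\label{energy}
\sup_{t\in[0,T]}\nr{y[t]}_\Hc\lesssim N(y).
\end{equation}
Theorem \ref{th-int} and the Cauchy--Schwarz inequality give $\int_0^T\nr{\chi_{2R}e^{-it\Ac}V}_\Hc dt\lesssim T\theta\nr V_\Hc$ for $V\in\Dc$. With the Duhamel formula again, we obtain
\begin{equation}\label{gain}
\int_0^T\nr{\chi_{2R}\,y[t]}_\Hc\,dt\lesssim T\theta\,N(y).
\end{equation}

\begin{lemma}\label{lem-Q}
Let $Q\in\Qc$. For $y$ as above we have
\[
\int_0^T\nr{Qy(t)}\,dt\lesssim\frac TR\big(N(y)+N(\ell\partial_ty)\big).
\]
\end{lemma}

\begin{proof}
By the definition of $\Qc$ and by \eqref{ell2}, applied to $\chi_{2R}\,y[t]$ and to $y[t]$,
\[
\nr{Qy}\lesssim\nr{m\nabla^2y}+\nr{m\jx^{-1}(\nabla y,\partial_ty)}
\lesssim\nr{\Ac\chi_{2R}\,y[t]}_\Hc+R^{-\rho}\nr{\Ac y[t]}_\Hc .
\]
We have $[\Ac,\chi_{2R}]\,y[t]=(0,[P,\chi_{2R}]y)$, and \eqref{system} reads $\Ac y[t]=i(\partial_ty)[t]+(0,Ly)$. With \eqref{cutoff} we get
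\[
\nr{Qy}\lesssim\nr{\chi_{2R}(\partial_ty)[t]}_\Hc+R^{-\rho}\nr{(\partial_ty)[t]}_\Hc+R^{-1}\nr{y[t]}_\Hc+\nr{Ly}.
\]
We integrate over $[0,T]$ and use \eqref{gain} and \eqref{energy}. As $R^{-\rho}\leq\theta$, the first two terms contribute $O(T\theta N(\partial_ty))$, and $T\theta=\frac TR\ell$. As $R\leq T$, the last two contribute $O\big(\frac TRN(y)\big)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-der}]
\stepp We prove by induction on $k$ that for every solution $u$ whose data $U_0\in\Dc$ is supported in $B(R)$,
\begin{equation}\label{induction}
N(S^ku)\lesssim\Big(\frac TR\Big)^k\sum_{j=0}^k\nr{(\ell\Ac)^jU_0}_\Hc .
\end{equation}
This is clear for $k=0$. Let $k\geq1$. For small $t$ the function $u(t)$ is supported in $B(R)$, so $S^ku=(t\partial_t)^ku$ and $(S^ku)[0]=(0,iu_1)$. We also have $\partial_tS^j=(S+1)^j\partial_t$. Thus Lemmas \ref{lem-comm} and \ref{lem-Q} give
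\[
N(S^ku)\lesssim\nr{U_0}_\Hc+\frac TR\sum_{j=0}^{k-1}\Big(N(S^ju)+N\big(S^j(\ell\partial_tu)\big)\Big).
\]
The function $\ell\partial_tu$ is the solution with data $-i\ell\Ac U_0$, which is again supported in $B(R)$. The induction hypothesis applies to $u$ and to $\ell\partial_tu$, and \eqref{induction} follows.

\stepp For $x\in B(R)$ we have $S=t\partial_t$, and hence
\[
t^k\partial_t^k\nabla u=\nabla S(S-1)\cdots(S-k+1)u,\qquad
t^k\partial_t^{k+1}u=\partial_t(S-1)(S-2)\cdots(S-k)u .
\]
At $t=T$ these identities and \eqref{energy} give
\[
T^k\nr{\Ac^ku[T]}_{\Hc(R)}\lesssim\sum_{j=0}^k\nr{(S^ju)[T]}_\Hc\lesssim\sum_{j=0}^kN(S^ju).
\]
We multiply by $(\ell/T)^k$ and use \eqref{induction}. Since $\ell/R=\theta$, the theorem is proved.
\end{proof}

\section{Local energy decay in the energy space}\label{sec-decay}

We first introduce the time averages which replace frequency cut-offs. Fix a non-negative $\varphi\in C_0^\infty(]0,1[)$ with integral $1$, and let $\psi(r)=\int_r^1\varphi$. For $\ell\geq1$ we set
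\[
\Phi=\int_0^1\varphi(r)e^{-ir\ell\Ac}\,dr,\qquad\Psi=\int_0^1\psi(r)e^{-ir\ell\Ac}\,dr .
\]
These two operators are contractions on $\Hc$. They preserve $\Dc$, where they commute with each other, with $\Ac$ and with the semigroup. They enlarge supports by at most $c\ell$. Integrations by parts give, on $\Dc$,
\begin{equation}\label{ipp}
i\ell\Ac\Psi=1-\Phi\qquad\text{and}\qquad(i\ell\Ac)^j\Phi=\int_0^1\varphi^{(j)}(r)e^{-ir\ell\Ac}\,dr .
\end{equation}

\begin{lemma}\label{lem-Phi}
Let $s\in\big[0,\frac d2\big[$. For $U\in\Dc$, and uniformly in $\ell\geq1$,
\[
\nr{\Phi U}_{\Hc^{-s}}\lesssim\ell^{-s}\nr U_\Hc\qquad\text{and}\qquad\nr{\Phi U}_\Hc\lesssim\ell^{-s}\nr U_{\Hc^s}.
\]
\end{lemma}

\begin{proof}
By \eqref{ipp} we have $\nr{\Ac^j\Phi U}_\Hc\lesssim\ell^{-j}\nr U_\Hc$, so the first estimate follows from Theorem \ref{th-low}.

Let $\Sigma(u,v)=(u,-v)$. For $U,V\in\Dc$, a direct computation shows that $\innp{\Ac U}{\Sigma V}_\Hc=-\innp U{\Sigma\Ac V}_\Hc$. Hence $\innp{e^{-ir\Ac}U}{\Sigma e^{-i(t-r)\Ac}V}_\Hc$ does not depend on $r\in[0,t]$. This means that the adjoint of $e^{-it\Ac}$ is $\Sigma e^{-it\Ac}\Sigma$, and so $\Phi^*=\Sigma\Phi\Sigma$. By the Cauchy--Schwarz inequality and the first estimate,
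\[
\nr{\Phi U}_\Hc^2=\innp U{\Sigma\Phi\Sigma\Phi U}_\Hc\lesssim\nr U_{\Hc^s}\nr{\Phi\Sigma\Phi U}_{\Hc^{-s}}\lesssim\ell^{-s}\nr U_{\Hc^s}\nr{\Phi U}_\Hc .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
\stepp We may assume that $\gamma>0$ and, by density, that $U_0\in\Dc$. Since the semigroup is contractive, it is enough to consider large times $t=T$. We choose successively $s$, $\nu\in\,\big]0,\frac\rho4\big]$ and $k\in\N$ such that
\[
\gamma<2s<\min(\delta,d),\qquad2s(1-3\nu)\geq\gamma,\qquad k\nu\geq\gamma .
\]
Let $R=T^{1-2\nu}$. As $\nu\leq\frac\rho4<\frac14$, we have $R^{-\rho/2}\leq T^{-\rho/4}\leq T^{-\nu}$. So the parameters of Theorem \ref{th-der} are
\[
\theta=T^{-\nu}\qquad\text{and}\qquad\ell=T^{1-3\nu}\geq1,
\]
and we have
\begin{equation}\label{param}
R^{-\delta}\leq\ell^{-\delta}\leq\ell^{-2s}\leq T^{-\gamma},\qquad\theta^k\leq T^{-\gamma}.
\end{equation}
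We define $\Phi$ and $\Psi$ with this value of $\ell$. There is a polynomial $\pi$ such that $1=z^2\pi(z)+(1-z)^k(1+kz)$. Therefore
\[
e^{-iT\Ac}=\Phi\,\pi(\Phi)e^{-iT\Ac}\,\Phi+\Theta,\qquad\text{where }\Theta=(1-\Phi)^k(1+k\Phi)e^{-iT\Ac}.
\]
The operators $\pi(\Phi)e^{-iT\Ac}$ and $\Theta$ are bounded on $\Hc$ uniformly in $T$.

\stepp For the low frequency part we use both estimates of Lemma \ref{lem-Phi}. Since $s\leq\delta$,
\begin{equation}\label{part1}
\nr{\Phi\,\pi(\Phi)e^{-iT\Ac}\,\Phi U_0}_{\Hc^{-\delta}}\lesssim\ell^{-2s}\nr{U_0}_{\Hc^\delta}.
\end{equation}

\stepp For the data far from the origin, \eqref{cutoff} gives
\begin{equation}\label{part2}
\nr{\Theta(1-\chi_\ell)U_0}_\Hc\lesssim\ell^{-\delta}\nr{U_0}_{\Hc^\delta}.
\end{equation}

\stepp It remains to estimate $\Theta\chi_\ell U_0$. By \eqref{ipp},
\[
\Theta\chi_\ell U_0=(i\ell\Ac)^ke^{-iT\Ac}V_0,\qquad\text{where }V_0=\Psi^k(1+k\Phi)\chi_\ell U_0\in\Dc .
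\]
The support of $V_0$ is contained in the ball of radius $(2+(k+1)c)\ell$. Since $\ell/R=T^{-\nu}$, it is contained in $B(R)$ when $T$ is large. For $j\leq k$ we have
\[
(i\ell\Ac)^jV_0=(1-\Phi)^j\Psi^{k-j}(1+k\Phi)\chi_\ell U_0,
\]
so $\nr{(\ell\Ac)^jV_0}_\Hc\lesssim\nr{U_0}_\Hc$ by \eqref{cutoff}. Applying Theorem \ref{th-der} to $V_0$, we obtain
\begin{equation}\label{part3}
\nr{\Theta\chi_\ell U_0}_{\Hc^{-\delta}}\lesssim\nr{\Theta\chi_\ell U_0}_{\Hc(R)}+R^{-\delta}\nr{\Theta\chi_\ell U_0}_\Hc\lesssim\big(\theta^k+R^{-\delta}\big)\nr{U_0}_\Hc .
\end{equation}
By \eqref{param}, the right-hand sides of \eqref{part1}, \eqref{part2} and \eqref{part3} are all bounded by a constant times $T^{-\gamma}\nr{U_0}_{\Hc^\delta}$. The proof is complete.
\end{proof}

\end{document}
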